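# The Alessandrini–Bassanelli conjecture fails for every p ≥ 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alessandrini and Bassanelli conjectured that every compact p-Kähler manifold is (p+1)-Kähler. We show that this holds only for p = 1. In every complex dimension n ≥ 5 we construct a nilmanifold that is (n−2)-Kähler but not balanced; five is the least possible dimension for a nilmanifold. We also construct Moishezon counterexamples for all even p, and we prove the conjecture for nilmanifolds with nilpotent complex structure.

## 1. Introduction

Let M be a compact complex manifold of dimension n. A real (p,p)-form is *transverse* if it restricts to a positive volume form on every complex tangent p-plane. Following [AA], M is *p-Kähler* if it carries a closed transverse (p,p)-form. Thus 1-Kähler means Kähler, and (n−1)-Kähler means balanced.

**Conjecture** (Alessandrini–Bassanelli [AB, p. 299]; see [LG, MM]). If M is p-Kähler and p ≤ n−2, then M is (p+1)-Kähler.

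The conjecture would imply that every p-Kähler manifold with p < n is balanced. In June 2026, Mainenti and Moroianu [MM] described it as one of the main open problems of the subject.

**Previous results.** The case p = 1 is trivial, since one can square the Kähler form. The other known results were all affirmative:

- Fino and Mainenti [FM] settled nilmanifolds of complex dimension four.
- Lo Giudice [LG], using [FM] and work of Sferruzza and Tardini [ST], settled holomorphically parallelizable nilmanifolds with Gaussian rational structure constants. He also settled p = n−2 for nilmanifolds with nilpotent complex structure.
- Mainenti and Moroianu [MM] settled almost abelian solvmanifolds.

Complex structures on nilmanifolds are always assumed invariant.

**New results.**

**Theorem A.** For every n ≥ 5 there is a nilmanifold of complex dimension n that is (n−2)-Kähler but not (n−1)-Kähler.

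**Theorem B.** For every odd r ≥ 3 there is a Moishezon manifold of dimension 2r+1 that is p-Kähler if and only if p is even or p > r.

Theorem A covers all p ≥ 3, and by [FM] its dimension range is optimal. Theorem B with r = 3 covers p = 2. Together they give:

**Corollary.** The implication "p-Kähler ⇒ (p+1)-Kähler" holds for all compact complex manifolds if and only if p = 1.

The complex structures in Theorem A are necessarily non-nilpotent, by the following extension of the two results of [LG] quoted above.

**Theorem C.** The conjecture holds, for every p, on nilmanifolds with nilpotent complex structure.

**Method.** The proof of Theorem A includes an induction in the spirit of the argument of Li and Zheng [LZ] for nilmanifolds of constant holomorphic sectional curvature. They work in a triangular frame of Salamon [Sa], play terms of opposite sign against each other at the end of the flag, and propagate the resulting vanishing by descending induction.

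Our induction concerns a different tensor. By duality, in the spirit of Sullivan, Harvey–Lawson and [AA], the failure of the (n−2)-Kähler property produces a nonzero tensor that behaves like a nonnegative bisectional curvature. We design a Lie algebra on which this tensor must vanish. Theorem B has a separate proof.

## 2. Duality and positivity

Let 𝔤 be a nilpotent Lie algebra of real dimension 2n with complex structure J. We often omit wedge signs. The boundary operator on $\Lambda^*\mathfrak g_{\mathbb C}$ is

$$\delta(u_1\cdots u_l)=\sum_{s<t}(-1)^{s+t-1}[u_s,u_t]\,u_1\cdots\widehat{u_s}\cdots\widehat{u_t}\cdots u_l .$$

Elements of ker δ are called *cycles*. For a bivector E we have

$$\delta(uvE)=[u,v]E+uv\,\delta E+v\,\mathrm{ad}_uE-u\,\mathrm{ad}_vE. \tag{1}$$

An *elementary* (k,k)-form is a nonzero product $\prod_{l=1}^k i\gamma_l\wedge\bar\gamma_l$, where the $\gamma_l$ have type (1,0).

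**Lemma 1.** There is a closed transverse (n−k,n−k)-form on 𝔤 if and only if there is a real cycle Ξ of type (k,k) with γ(Ξ) > 0 for every elementary γ.

*Proof.* Fix a positive volume form. The identity Ω∧γ = γ(Ξ) vol, required for all 2k-forms γ, gives a bijection between real (n−k,n−k)-forms Ω and real (k,k)-vectors Ξ. Transversality of Ω is equivalent to the stated positivity of Ξ.

Since 𝔤 is unimodular, d vanishes on (2n−1)-forms. Hence dΩ∧β = −Ω∧dβ = ±β(δΞ) vol for every (2k−1)-form β. So dΩ = 0 if and only if δΞ = 0. ∎

For $U=u-iJu\in\mathfrak g^{1,0}$, put

$$P(U)=-i\,U\wedge\bar U=2\,u\wedge Ju.$$

An *obstruction* is a real linear functional T on $\Lambda^{2,2}\mathfrak g$, extended complex-linearly, that vanishes on all cycles of type (2,2) and satisfies

$$t(U,W):=T\big(P(U)P(W)\big)\ge0\qquad\text{for all }U,W\in\mathfrak g^{1,0}.$$

**Lemma 2.** If every obstruction is zero, then 𝔤 has a closed transverse (n−2,n−2)-form.

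*Proof.* The convex cone 𝒞 generated by the vectors P(U)P(W) spans $\Lambda^{2,2}_{\mathbb R}\mathfrak g$, so it has nonempty interior. If the space of real (2,2)-cycles missed this interior, a separating hyperplane would give a nonzero obstruction. Hence some cycle Ξ lies in the interior.

An elementary (2,2)-form is a nonzero functional that is nonnegative on 𝒞, so it is positive on Ξ. Now apply Lemma 1. ∎

Fix an obstruction T. Write U ⊥ W if t(U,W) = 0. This relation is symmetric. Call U *null* if U ⊥ W for all W.

**Lemma 3.**

1. For each U, the set {W : U ⊥ W} is a complex subspace containing U.
2. Suppose U ⊥ W for all W in a subspace L. Then
$$T(U\bar U'F)=T(U'\bar UF)=0$$
for all $U'\in\mathfrak g^{1,0}$ and all $F\in L\wedge\bar L$.

*Proof.* In each variable, t is a positive semidefinite Hermitian form, and the zero set of such a form is its kernel. Since P(U)P(U) = 0, this proves (1). It also proves (2) for F = P(W) with W ∈ L. These bivectors span $L\wedge\bar L$. ∎

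For 3-vectors, write ≡ for congruence modulo the subspace δ(ker T). Because T vanishes on cycles, every (2,2)-vector Ξ satisfies

$$T(\Xi)=0\iff\delta\Xi\equiv0. \tag{2}$$

Congruences are preserved by complex conjugation.

## 3. Proof of Theorem A

### 3.1. The nilmanifolds

Let m = n−3 ≥ 2. Take real vectors X, Y, S, R, together with complex vectors $V_0,\dots,V_m$ and their conjugates, as a basis of $\mathfrak g_{\mathbb C}$. Put $V_j=0$ for j > m. Up to conjugation and antisymmetry, the nonzero brackets are

$$[X,V_j]=V_{j+1},\qquad [S,V_j]=\tfrac12V_{j+2},\qquad [S,R]=-Y,$$

and $[V_a,\bar V_b]=c_{ab}$, where

$$c_{00}=iR,\qquad c_{11}=iY,\qquad c_{02}=c_{20}=-iY,$$

and all other $c_{ab}$ vanish.

To check the Jacobi identity, note that the $V_j,\bar V_j,R,Y$ span a two-step nilpotent Lie algebra. On it, $\mathrm{ad}_X$ and $\mathrm{ad}_S$ commute. They are derivations because, for all a, b ≥ 0,

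$$c_{a+1,b}+c_{a,b+1}=0,\qquad \tfrac12(c_{a+2,b}+c_{a,b+2})=[S,c_{ab}].$$

Thus 𝔤 is a Lie algebra. It is nilpotent, since it is positively graded by

$$\deg X=1,\quad \deg S=\deg R=2,\quad \deg Y=4,\quad \deg V_j=j+1.$$

Its structure constants are rational in the basis formed by X, Y, S, R and the real and imaginary parts of the $V_j$. By Malcev's theorem, its simply connected group G has a lattice Γ.

Define J by letting $\mathfrak g^{1,0}$ be spanned by

$$V_0,\dots,V_m,\qquad \eta=S-iR,\qquad \xi=X-iY.$$

This span is a subalgebra, so J is integrable. In this order the vectors form a Salamon frame. The manifold M = Γ\G has complex dimension n.

### 3.2. M is not (n−1)-Kähler

Let $\varphi_0$ and ρ be the members of the dual basis corresponding to $V_0$ and R. Then $d\rho=-i\varphi_0\wedge\bar\varphi_0$. If Φ were a closed transverse (n−1,n−1)-form on M, Stokes' theorem would give

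$$0=\int_M\Phi\wedge i\varphi_0\wedge\bar\varphi_0>0 .$$

### 3.3. M is (n−2)-Kähler

Invariant forms descend to M. By Lemma 2, it therefore suffices to show that an arbitrary obstruction T is zero.

Put L = span(ξ,η) and

$$E_{ab}=V_a\bar V_b,\qquad A=XY,\qquad K=SR,\qquad C=XR+SY.$$

Then P(ξ) = 2A, P(η) = 2K and P(ξ+η) = 2(A+K+C). In particular $A,K,C\in L\wedge\bar L$. Also $P(V_j)=-iE_{jj}$ and $\overline{E_{ab}}=-E_{ba}$.

Formula (1) gives

$$\delta(AE_{ab})=Y(E_{a+1,b}+E_{a,b+1})+A\,c_{ab},\tag{3}$$

$$\delta(KE_{ab})=-YE_{ab}+\tfrac12R(E_{a+2,b}+E_{a,b+2})+K\,c_{ab},\tag{4}$$

$$\delta(CE_{ab})=R(E_{a+1,b}+E_{a,b+1})+\tfrac12Y(E_{a+2,b}+E_{a,b+2})+C\,c_{ab},\tag{5}$$

$$\delta(E_{ab}E_{kl})=c_{ab}E_{kl}+c_{kl}E_{ab}-c_{al}E_{kb}-c_{kb}E_{al}.\tag{6}$$

Note that AY = KR = 0 and CY = −AR. Moreover δ(AK) = −AY = 0, so ξ ⊥ η. Below we use (2) and Lemma 3 without further comment.

**Step 0.** *If a ≥ 3 and $V_a$ is null, then*

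$$YE_{ab}\equiv YE_{ba}\equiv0\quad(b\ge0),\qquad RE_{ab}\equiv RE_{ba}\equiv0\quad(b\ge1).\tag{7}$$

Indeed, T annihilates $F E_{ab}$ for every (1,1)-bivector F. By (6),

$$\delta(E_{11}E_{ab})=iYE_{ab}\quad(b\ne1),\qquad \delta(E_{20}E_{a1})=-iYE_{a1},$$

$$\delta(E_{00}E_{ab})=iRE_{ab}-c_{0b}E_{a0}.$$

Since $c_{0b}\in\mathbb CY$ for b ≥ 1, these identities and their conjugates give (7).

**Step 1: the descent.** Let 2 ≤ j ≤ m, and assume that $V_a$ is null for all a > j. This assumption is vacuous for j = m. By (3), (4), (6) and (7),

$$\delta(E_{ll}E_{jj})=0\quad(l\ge2),$$

$$\delta(AE_{jj})=Y(E_{j+1,j}+E_{j,j+1})\equiv0,$$

$$\delta\big((P(V_1)+K)E_{jj}\big)=YE_{jj}-YE_{jj}+\tfrac12R(E_{j+2,j}+E_{j,j+2})\equiv0 .$$

The last line says that $t(V_1,V_j)+\frac12t(\eta,V_j)=0$. Both terms are nonnegative, so both vanish. Hence

$$V_j\perp L\qquad\text{and}\qquad V_j\perp V_l\quad(l\ge1).\tag{8}$$

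It follows that $T(CE_{j-1,j})=0$. By (5) and (7),

$$0\equiv R(E_{jj}+E_{j-1,j+1})+\tfrac12Y(E_{j+1,j}+E_{j-1,j+2})\equiv RE_{jj}.\tag{9}$$

Finally, (6) gives

$$\delta(E_{00}E_{jj})=iRE_{jj}-c_{0j}E_{j0}-c_{j0}E_{0j}.\tag{10}$$

If j ≥ 3, this is congruent to zero. Then $V_j\perp V_0$, so $V_j$ is null.

By descending induction, $V_a$ is null for every a ≥ 3. Thus (7) holds for all a ≥ 3, and (8)–(10) hold for j = 2.

**Step 2: $V_2$ is null and $V_1\perp\xi$.** By (8), $T(KE_{21})=0$. Therefore

$$0\equiv-YE_{21}+\tfrac12R(E_{41}+E_{23})\equiv-YE_{21}.$$

By conjugation, $YE_{12}\equiv0$ too. Hence $\delta(AE_{11})=Y(E_{21}+E_{12})\equiv0$, which means $V_1\perp\xi$.

Since $V_1\perp\xi$ and $V_2\perp V_1$, the functional T annihilates $AE_{01}$ and $E_{11}E_{02}$. Their boundaries are $Y(E_{11}+E_{02})$ and $iY(E_{02}-E_{11})$. Consequently

$$YE_{11}\equiv YE_{02}\equiv YE_{20}\equiv0 .$$

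Together with (9) and (10) for j = 2, this gives $V_2\perp V_0$. So $V_2$ is null.

**Step 3: $V_1\perp\eta$.** Since $V_3$ is null,

$$0\equiv\delta(CE_{03})=R(E_{13}+E_{04})+\tfrac12Y(E_{23}+E_{05})\equiv RE_{04}.$$

Using this, together with $c_{11}+c_{02}=0$, (7), (9) and Step 2, we get

$$\delta\big(K(E_{11}+E_{02})\big)=-Y(E_{11}+E_{02})+\tfrac12R(E_{31}+E_{13}+E_{22}+E_{04})\equiv0 .$$

As $V_2$ is null, $T(KE_{02})=0$. Hence $T(KE_{11})=0$, that is, $V_1\perp\eta$. With Step 2 this gives $V_1\perp L$.

**Step 4: $V_1$ is null and $V_0\perp\eta$.** Now $T(CE_{01})=0$, so

$$0\equiv R(E_{11}+E_{02})+\tfrac12Y(E_{21}+E_{03})\equiv R(E_{11}+E_{02}).$$

By conjugation, $R(E_{11}+E_{20})\equiv0$. Therefore

$$\delta\big((P(V_1)+K)E_{00}\big)=R\big(E_{11}+\tfrac12E_{20}+\tfrac12E_{02}\big)\equiv0 .$$

This says that $t(V_1,V_0)+\frac12t(\eta,V_0)=0$, and again both terms vanish.

**Step 5: $V_0\perp\xi$.** By (3), (5) and (6),

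$$\delta(AE_{00})=Y(E_{10}+E_{01})+iAR,$$

$$\delta(CE_{11})=R(E_{21}+E_{12})+\tfrac12Y(E_{31}+E_{13})-iAR,$$

$$\delta\big(iE_{00}(E_{12}+E_{21})\big)=-R(E_{12}+E_{21})-Y(E_{10}+E_{01}).$$

The right sides sum to $\frac12Y(E_{31}+E_{13})\equiv0$. Since $V_1$ is null, T annihilates $CE_{11}$ and $E_{00}(E_{12}+E_{21})$. Hence $T(AE_{00})=0$.

We have shown that any two of the basis vectors $V_0,\dots,V_m,\eta,\xi$ are ⊥. By Lemma 3(1), t vanishes identically, so T = 0. This proves Theorem A. ∎

**Remark.** The cycle given by Lemma 2 lies in the interior of 𝒞, so the corresponding closed form lies in the interior of the cone of strongly positive forms. Theorem A therefore persists if transversality is replaced by strict strong positivity.

## 4. Proof of Theorem B

We use a non-projective ℂ\*-quotient of the kind studied by Białynicki-Birula and Sommese [BS]. As in Hironaka's example, the obstruction is an effective cycle homologous to zero.

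### 4.1. Construction

Let ℂ\* act diagonally on $Z=(\mathbb P^1)^{2r+2}$, with coordinates $y_l$. Linearize 𝒪(1,…,1) symmetrically, and let $Q=Z^{ss}/\!/\mathbb C^*$ be the projective quotient.

Let Σ be the set of $\epsilon\in\{\pm1\}^{2r+2}$ with $\sum\epsilon_l=0$. The semistable locus $Z^{ss}$ is covered by the charts $U_\epsilon\cong\mathbb C^{r+1}\times\mathbb C^{r+1}$, for ε ∈ Σ, with coordinates

$$z=(y_l)_{\epsilon_l=1},\qquad w=(1/y_l)_{\epsilon_l=-1}.$$

Each chart is the nonvanishing locus of an invariant section, and the action on it is $(z,w)\mapsto(\lambda z,\lambda^{-1}w)$. Its quotient is an affine open subset of Q, isomorphic to the cone of matrices z⊗w of rank at most one. The vertex is the only singular point of this cone.

Define

$$g(\epsilon)=\prod_{l=1}^{r+1}\frac{\epsilon_{2l-1}-\epsilon_{2l}}2\in\{0,\pm1\}.$$

Put σ(ε) = g(ε) if g(ε) ≠ 0, and σ(ε) = 1 otherwise. For each ε, remove from $Z^{ss}$ the subset $\{z=0\}\subset U_\epsilon$ if σ(ε) = 1, and the subset $\{w=0\}\subset U_\epsilon$ if σ(ε) = −1. Each removed set is closed in the fibre over the corresponding vertex. Call the remaining open set U, and put M = U/ℂ\*.

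Over each cone, the map π: M → Q is one of the two standard small resolutions, by the total space of $\mathcal O_{\mathbb P^r}(-1)^{r+1}$. Thus π is proper, M is a compact Moishezon manifold of dimension 2r+1, and U → M is a principal ℂ\*-bundle. The exceptional set F is a disjoint union of components $F_\epsilon\cong\mathbb P^r$.

Let u be the first Chern class of the line bundle on M associated with the standard character. Let $x_l$ be that of the line bundle obtained from the tangent bundle of the l-th factor of Z. On $U_\epsilon$, this tangent bundle is equivariantly trivial with character $\epsilon_l$. After changing the signs of u and all the $x_l$ if necessary,

$$u|_{F_\epsilon}=\sigma(\epsilon)h,\qquad x_l|_{F_\epsilon}=\epsilon_l\,\sigma(\epsilon)h,\tag{11}$$

where h is the hyperplane class.

### 4.2. M is not p-Kähler for odd p ≤ r

The algebraic set Z∖U has complex codimension at least r+1. Hence the restriction map

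$$H^k_{\mathbb C^*}(Z;\mathbb R)\to H^k_{\mathbb C^*}(U;\mathbb R)=H^k(M;\mathbb R)$$

is onto for k ≤ 2r. By the Leray–Hirsch theorem, every class in $H^{2p}(M;\mathbb R)$ is therefore a homogeneous polynomial f(u,x) of degree p.

Choose a linear subspace $\mathbb P^p_\epsilon\subset F_\epsilon$ for each ε with g(ε) ≠ 0. Since p is odd, (11) gives

$$\sum_{g(\epsilon)\ne0}\int_{\mathbb P^p_\epsilon}f(u,x)=\sum_\epsilon g(\epsilon)f(1,\epsilon).$$

The support of g is the cube $\{\pm1\}^{r+1}$ with coordinates $\epsilon_1,\epsilon_3,\dots,\epsilon_{2r+1}$, and g is the product of these coordinates. On this cube, f(1,ε) is a polynomial of degree at most r. Each of its monomials omits some coordinate, so the sum is zero.

A closed transverse (p,p)-form would make the sum positive. Hence none exists.

### 4.3. M is p-Kähler if p is even or p > r

By extending Hermitian metrics on a line bundle from F to M, choose a closed real (1,1)-form α in the class u that restricts to $\sigma(\epsilon)\omega_{FS}$ on each $F_\epsilon$. If p is even, $\alpha^p$ is positive on all p-planes tangent to F. If p > r, there are no such planes.

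Let ω be any Hermitian metric on M. Let χ be a smooth function equal, near F, to the squared fibre norm in $\mathcal O(-1)^{r+1}$. Both χ and dχ vanish on F. Thus, at points of F,

$$\Psi:=i\partial\bar\partial(\chi\,\omega^{p-1})=i\partial\bar\partial\chi\wedge\omega^{p-1}.$$

At these points Ψ is nonnegative on all p-planes, and positive on those not tangent to F. By compactness, $\alpha^p+a\Psi$ is transverse along F for large a, and hence in a neighbourhood of F.

Finally, let β be the pullback to M of the Fubini–Study form under a projective embedding of Q. It is closed and semipositive, and positive off F. For large b, the closed form $\alpha^p+a\Psi+b\beta^p$ is transverse on all of M. ∎

## 5. Proof of Theorem C

The argument combines the quotient reduction of [FM] with the use of closed (1,0)-forms in [LG].

Nilpotency of J means that 𝔤 has a (1,0)-coframe with

$$d\varphi_j\in\Lambda^2\langle\varphi_l,\bar\varphi_l: l<j\rangle .$$

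Suppose the nilmanifold is p-Kähler, with 1 ≤ p ≤ n−2, and put k = n−p. Averaging gives an invariant closed transverse (p,p)-form Ω [FM, Lemma 2.4]. Let Ξ be the corresponding (k,k)-cycle from Lemma 1.

The forms $\varphi_1,\dots,\varphi_{k+1}$ define a quotient 𝔮 of 𝔤, of complex dimension k+1. The image of Ξ is a cycle of 𝔮 that is positive on all elementary (k,k)-forms. By Lemma 1, 𝔮 has a Kähler form ω.

We claim that 𝔮 is abelian. The last vector of its frame gives a central J-invariant real plane 𝔷. Closedness of ω gives ω([𝔮,𝔮],𝔷) = 0, so $\mathfrak q=\mathfrak z\oplus\mathfrak z^\perp$ as Lie algebras. The summand $\mathfrak z^\perp\cong\mathfrak q/\mathfrak z$ is again Kähler with nilpotent complex structure, and the claim follows by induction.

Hence $\varphi_1,\dots,\varphi_{k+1}$ are closed. Their common kernel has complex dimension p−1, so it contains no (p+1)-plane. Therefore

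$$\Omega\wedge\sum_{l=1}^{k+1}i\varphi_l\wedge\bar\varphi_l$$

is closed and transverse. ∎
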